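# A short proof of stability for the critical $p$-Laplace equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciraolo and Gatti proved that a positive solution of $\Delta_pu+\kappa u^{p^*-1}=0$ in $\mathbb R^n$, with $\kappa$ close to $1$ and the energy of about one bubble, is close to a bubble at a power rate. We give a short direct proof for all $1<p<n$. It uses only the sharp Sobolev inequality and the standard local theory of the $p$-Laplacian. It needs no global compactness theorem, classification theorem, spectral gap or regularization, and $\kappa$ need only be bounded and measurable. As a by-product we obtain a power-rate version of Struwe's decomposition for any number of bubbles.

## 1. Introduction

Let $1<p<n$ and put
$$p'=\frac p{p-1},\qquad p^*=\frac{np}{n-p},\qquad a=\frac{n-p}p,\qquad \mu=\frac{a^{1-p}}n .$$
Let $\mathcal D^{1,p}=\{u\in L^{p^*}(\mathbb R^n):\nabla u\in L^p\}$, with norm $\|\nabla u\|_p$. Let $S$ be the best constant in Sobolev's inequality $S\|u\|_{p^*}\le\|\nabla u\|_p$. Define
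$$V(x)=1+\frac1{p'}\,\mu^{\frac1{p-1}}|x|^{p'},\qquad U=V^{-a}.$$
A *bubble* is a function $\mathcal U(x)=\lambda^aU(\lambda(x-z))$ with $\lambda>0$ and $z\in\mathbb R^n$. These are the $p$-bubbles of [CG]. By [Au, Ta] they satisfy
$$-\Delta_p\mathcal U=\mathcal U^{p^*-1},\qquad \int|\nabla\mathcal U|^p=\int\mathcal U^{p^*}=S^n .$$
We study weak solutions of
$$-\Delta_pu=\kappa(x)\,u^{p^*-1}\ \text{ in }\mathbb R^n,\qquad u\in\mathcal D^{1,p},\quad u>0,\quad 0\le\kappa\le K, \tag{1}$$
where $\kappa$ is measurable and $K\ge1$. We set
$$\delta=\int|\kappa-1|\,u^{p^*}.$$

**Theorem 1.** *There are $\vartheta=\vartheta(n,p)\in(0,1)$ and $C=C(n,p,K)$ with the following property. If $u$ solves (1) and $\int|\nabla u|^p\le\frac32S^n$, then some bubble $\mathcal U$ satisfies*
$$\|\nabla(u-\mathcal U)\|_p\le C\delta^{\vartheta}.$$

This contains the main theorem of Ciraolo and Gatti [CG, Theorem 1.1], with the same dependence of $C$ and $\vartheta$. They assume in addition that $\kappa$ is positive and $C^{1,1}_{\rm loc}$, that $\int|\nabla u|^p\ge\frac12S^n$, and that $\int\kappa u^{p^*}=\int u^{p^*}$. Their bound is $C\operatorname{def}(u,\kappa)^\vartheta$, where
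$$\operatorname{def}(u,\kappa)=\|(\kappa-1)u^{p^*-1}\|_{(p^*)'} .$$
It follows from Theorem 1 because $\delta\le\|u\|_{p^*}\operatorname{def}(u,\kappa)\le C\operatorname{def}(u,\kappa)$.

### Previous results

For $p=2$ the sharp one-bubble estimate is due to Ciraolo, Figalli and Maggi [CFM]. The case of several bubbles was settled by Figalli and Glaudo [FG] and by Deng, Sun and Wei [DSW]. For general $p$ we know of three proofs of one-bubble stability.

- Ciraolo and Gatti [CG] start from the Struwe-type global compactness theorem [St, MW] and the classification of positive solutions [Ve, Sc]. They prove sharp decay estimates that are uniform in $u$. They then derive a $P$-function inequality by regularizing the equation, and construct two successive approximations of $u$.
- Antonini, Ciraolo and Gatti [ACG] extend this scheme to anisotropic norms and shorten the regularization. They still use global compactness and assume $\kappa\in C^{1,1}_{\rm loc}$.
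- Liu and Zhang [LZ] obtain the sharp exponent $\min\{1,1/(p-1)\}$, with the error measured in the dual of $\mathcal D^{1,p}$. They use global compactness, the classification, and the spectral gap and compact embeddings of Figalli and Zhang [FZ]. They add new vector inequalities and perturbed spectral gap estimates in three ranges of $p$.

### What is new

The main contribution is the proof, given in Sections 3 and 4. We do not recover the sharp exponent of [LZ]. Three changes shorten the argument of [CG].

1. We rescale so that $\max u=u(0)=1$, instead of first finding a nearby bubble by compactness. Local regularity and the comparison principle then give all the uniform pointwise bounds we need.
2. The integral estimate comes from one linear identity, (8) below, valid in distributions. We never regularize, and no derivative of $\kappa$ enters the estimate.
3. We prove no uniform decay estimate for $u$. The tail is controlled by applying Sobolev's inequality to $u-U$. Only here does the threshold $\frac32S^n$ matter.

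The third point allows the argument to be iterated. In Section 5, which is not needed for Theorem 1, we deduce a power-rate estimate for any number of bubbles. This answers the Euclidean case of [ACG, Problem 2].

Several ideas are borrowed. The functions $v$ and $P$ below, and the identity for $\kappa\equiv1$, belong to Obata's method [Ob], developed for the $p$-Laplacian in [SZ, CFR, CMR, Ou]. Using them for stability, and integrating from the maximum point, is the idea of [CG]. The point selection in Step 1 is a form of the doubling argument of [PQS], used for the same purpose in [Ve]. Section 4 is a quantitative Brezis–Lieb splitting [BL].

## 2. Standard facts

Let $A(\xi)=|\xi|^{p-2}\xi$. Then $A^{-1}(\zeta)=|\zeta|^{p'-2}\zeta$ and $A(\nabla V)=\mu x$. Besides the weak comparison principle, we use three regularity facts. The first and third are used only qualitatively.

**(R1)** If $u\in\mathcal D^{1,p}$ is a nonnegative weak solution of $-\Delta_pu=\kappa u^{p^*-1}$ with $\kappa\in L^\infty$, then $u\in C^1$. This is classical; see [Ve, Lemma 2.1]. By Harnack's inequality, $u$ is either zero or everywhere positive.

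**(R2)** (Harnack's inequality [Se] and the $C^{1,\alpha}$ estimate [DiB, To].) Let $w>0$ be a $C^1$ weak solution of $-\Delta_pw=hw^{p-1}$ in $B_2$, with $|h|\le K$ and $w(0)=1$. Then $w\ge1/C$ in $B_1$ and $\|w\|_{C^{1,\alpha}(B_1)}\le C$. Here $C=C(n,p,K)$ and $\alpha=\alpha(n,p)\in(0,1)$.

**(R3)** ([CM]; also [ACF, Theorem 1.1].) If $w\in W^{1,p}_{\rm loc}$ and $\Delta_pw\in L^\infty_{\rm loc}$, then $A(\nabla w)\in W^{1,2}_{\rm loc}$.

## 3. The bubble at the maximum point

For $\Omega\subset\mathbb R^n$ write $\mathcal N_\Omega(f)=\|\nabla f\|_{L^p(\Omega)}+\|f\|_{L^{p^*}(\Omega)}$.

**Proposition 2.** *Let $u$ solve (1), with $\int|\nabla u|^p\le M$ and $\delta\le1$. Then there are a bubble $\mathcal U$ and an open set $\Omega$ such that*
$$\mathcal N_\Omega(u-\mathcal U)+\mathcal N_{\mathbb R^n\setminus\Omega}(\mathcal U)\le C\delta^\theta, \tag{2}$$
*where $C=C(n,p,K,M)$ and $\theta=\theta(n,p)\in(0,1)$.*

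In the proof, $C$ depends only on $n,p,K,M$. The exponents $\theta\in(0,1)$ and $N\ge1$ depend only on $n,p$. All three may change from line to line. Set
$$v=u^{-1/a},\qquad X=A(\nabla v),\qquad g=|\nabla v|^p=|X|^{p'}=X\cdot\nabla v .$$
Then $v^{-n}=u^{p^*}$ and $v^{-n}g=a^{-p}|\nabla u|^p$. Testing (1) with $u$ gives
$$\Big|\int|\nabla u|^p-\int u^{p^*}\Big|\le\delta,\qquad\text{hence}\qquad\int v^{-n}(1+g)\le C. \tag{3}$$

### Step 1. Pointwise bounds

The function $w(x)=u(z+\rho x)/u(z)$ solves $-\Delta_pw=hw^{p-1}$, where $h$ is $\kappa\,(\rho/v)^p$ evaluated at $z+\rho x$. Since $v(z+\rho x)=v(z)w(x)^{-1/a}$, (R2) gives
$$v\ge\rho\ \text{ in }B_{2\rho}(z)\quad\Longrightarrow\quad\|v(z+\rho\,\cdot)\|_{C^{1,\alpha}(B_1)}\le Cv(z). \tag{4}$$

*Claim: $v(y)\ge|y|/4$ for all large $|y|$.* How large may depend on $u$.

Suppose $v(y)<|y|/4$. Let $z$ minimize $v(x)+\frac12|x-y|$ over $x\in\mathbb R^n$. Then
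$$|z-y|+2v(z)\le2v(y)<\tfrac12|y|,\qquad v(x)\ge v(z)-\tfrac12|x-z|\quad\text{for all }x.$$
So (4) applies with $\rho=v(z)/2$, and gives $v\le C\rho$ in $B_\rho(z)$. This ball lies in $\{|x|>|y|/2\}$, so $\int_{|x|>|y|/2}v^{-n}\ge1/C$. That is impossible for large $|y|$, since $v^{-n}$ is integrable. The claim follows.

In particular $v$ attains its minimum. The proposition is invariant under $u\mapsto\lambda^au(\lambda\,\cdot+z)$, so we may assume
$$v\ge v(0)=1,\qquad\nabla v(0)=0 .$$
We will prove (2) with $\mathcal U=U$.

Now (4) applies with $\rho=1$ at every point. In particular $u\ge c$ on $\overline{B_1}$, with $c=1/C$. The function $u$ is $p$-superharmonic, and $|x|^{-ap'}$ is $p$-harmonic away from $0$. Compare $u$ with $c(|x|^{-ap'}-s^{-ap'})$ in $B_s\setminus B_1$ and let $s\to\infty$. This gives $u\ge c|x|^{-ap'}$ for $|x|\ge1$. Together with (4), we obtain
$$|\nabla v|\le Cv\ \text{ in }\mathbb R^n,\qquad\|v\|_{C^{1,\alpha}(B_R)}\le CR^{p'}\ \text{ for }R\ge1. \tag{5}$$

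Finally, for large $|x|$ the claim lets us use (4) with $z=x$ and $\rho=|x|/8$. Thus $|\nabla v(x)|\le Cv(x)/|x|\le C|x|^{p'-1}$, that is,
$$|X(x)|\le C|x|\quad\text{for all large }|x|. \tag{6}$$

### Step 2. The integral estimate

We have $A(\nabla u)=-a^{p-1}v^{-n/p'}X$ and $u^{p^*-1}=v^{-n/p'-1}$. So $X\in W^{1,2}_{\rm loc}\cap C^0$ by (R1) and (R3), and equation (1) becomes
$$\operatorname{div}X=nP+e,\qquad\text{where}\quad P=\frac{g/p'+\mu}{v},\quad e=\frac{n\mu(\kappa-1)}v .$$
Define the matrix $E=DX-PI$, where $(DX)_{ij}=\partial_jX_i$. Then $\operatorname{tr}E=e$. We will show that
$$\int v^{1-n}|E|^2\le C\delta^{1/p}. \tag{$*$}$$

*The identity.* We sum over repeated indices. Since $vP=|X|^{p'}/p'+\mu$, the chain rule gives $P\in W^{1,2}_{\rm loc}$ and $\partial_j(vP)=\partial_iv\,\partial_jX_i$. Equivalently,
$$v\,\partial_jP=\partial_iv\,E_{ij}. \tag{7}$$
In distributions we have $\partial_i\partial_jX_i=\partial_j(nP+e)$, and so $\partial_i(E-eI)_{ij}=(n-1)\partial_jP$. By the product rule and (7), the field $T=v^{1-n}(E-eI)\in L^2_{\rm loc}$ therefore satisfies
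$$\partial_iT_{ij}=(n-1)\,v^{-n}e\,\partial_jv. \tag{8}$$
Let $\eta\in C_c^\infty$ with $0\le\eta\le1$. Test (8) with $\eta^2X_j$, which lies in $W^{1,2}$ and has compact support. Since
$$T_{ij}\partial_iX_j=v^{1-n}\operatorname{tr}\big[(E-eI)(E+PI)\big]=v^{1-n}\big[\operatorname{tr}(E^2)-e^2-(n-1)eP\big],$$
we obtain
$$\int\eta^2v^{1-n}\operatorname{tr}(E^2)=\int\eta^2v^{1-n}e\Big[e+(n-1)\Big(P-\frac gv\Big)\Big]-2\int\eta\,\nabla\eta\cdot TX. \tag{9}$$

*The left side.* With $c_p=\min\{p-1,\frac1{p-1}\}$ we have the standard inequality
$$\operatorname{tr}(E^2)\ge c_p|E|^2\quad\text{a.e.}$$
Indeed, $DX=0$ a.e. on $\{X=0\}$, so there $E=-PI$ and the inequality is clear. On the open set $\{X\ne0\}$ we have $\nabla v=A^{-1}(X)\in W^{1,2}_{\rm loc}$. There $E=HZ$, where $H=DA(\nabla v)$ and $Z=D^2v-PH^{-1}$ are symmetric. Each eigenvalue $h_i$ of $H$ equals $|\nabla v|^{p-2}$ or $(p-1)|\nabla v|^{p-2}$. In an orthonormal eigenbasis of $H$,
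$$\operatorname{tr}(E^2)=\sum_{i,j}h_ih_jZ_{ij}^2\ge c_p\sum_{i,j}h_i^2Z_{ij}^2=c_p|E|^2 .$$

*The right side.* By (5) and $v\ge1$, we have $(1+g)^{1/p}\le Cv$. So the square bracket in (9) has absolute value at most $C(1+g)/v\le C(1+g)^{1/p'}$. By Hölder's inequality, (3) and $|\kappa-1|\le K$, the first term on the right of (9) is at most
$$C\int|\kappa-1|\,v^{-n}(1+g)^{1/p'}\le C\Big(\int|\kappa-1|^pv^{-n}\Big)^{1/p}\le C\delta^{1/p}.$$
In the second term we use $|T|\le Cv^{1-n}|E|$ and Young's inequality. This yields
$$\int\eta^2v^{1-n}|E|^2\le C\delta^{1/p}+C\int|\nabla\eta|^2v^{1-n}|X|^2 .$$

Take $\eta=1$ in $B_s$, supported in $B_{2s}$, with $|\nabla\eta|\le2/s$. Note that $v^{1-n}|X|=a^{1-p}u|\nabla u|^{p-1}$ and that $\frac1{p^*}+\frac1{p'}+\frac1n=1$. By (6) and Hölder's inequality, for large $s$ the last integral is at most
$$\frac Cs\int_{B_{2s}\setminus B_s}u|\nabla u|^{p-1}\le C\|u\|_{L^{p^*}(\mathbb R^n\setminus B_s)}\|\nabla u\|_p^{p-1}.$$
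This tends to $0$ as $s\to\infty$, which proves $(*)$.

### Step 3. Integration from the origin

Call a quantity depending on $R$ *small* if it is at most $CR^N\delta^\theta$ for all $R\ge1$. By $(*)$, (5) and the Cauchy–Schwarz inequality, $\int_{B_R}|E|$ is small. Put $\beta=\alpha\min\{1,p-1\}$. By (5) and $v\ge1$, the $C^{0,\beta}(B_R)$ norms of $X$ and $P$ are at most $CR^N$.

*Observation.* Let $f\in W^{1,1}_{\rm loc}$ satisfy $f(0)=0$ and $\|f\|_{C^{0,\beta}(B_R)}\le CR^N$ for all $R\ge1$. If $\int_{B_R}|\nabla f|$ is small, then $\sup_{B_R}|f|$ is small.

To see this, let $f_t$ be the mollification of $f$ at scale $t\in(0,1]$. In $B_R$ we have $|f-f_t|\le CR^Nt^\beta$ and $|\nabla f_t|\le Ct^{-n}\int_{B_{2R}}|\nabla f|$. Hence
$$\sup_{B_R}|f|\le CR^N\big(t^\beta+t^{-n}\delta^\theta\big).$$
Now take $t=\delta^{\theta/(n+\beta)}$, or let $t\to0$ if $\delta=0$.

We apply the observation twice.

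- We have $P(0)=\mu$, and $|\nabla P|\le C|E|$ by (7) and (5). So $\sup_{B_R}|P-\mu|$ is small.
- We have $X(0)=0$ and $D(X-\mu x)=E+(P-\mu)I$. So $\sup_{B_R}|X-\mu x|$ is small.

Recall that $\nabla v=A^{-1}(X)$ and $\nabla V=A^{-1}(\mu x)$. Moreover
$$|A^{-1}(\zeta)-A^{-1}(\zeta')|\le C(1+|\zeta|+|\zeta'|)^{p'}|\zeta-\zeta'|^{\min\{1,p'-1\}} .$$
So $\sup_{B_R}|\nabla v-\nabla V|$ is small. Since $v(0)=V(0)$, so is $\sup_{B_R}|v-V|$. The function $t\mapsto t^{-a}$ has bounded first and second derivatives on $[1,\infty)$, and $v,V\ge1$. Hence $u-U$ and its gradient are small in $L^\infty(B_R)$, and
$$\mathcal N_{B_R}(u-U)\le CR^N\delta^\theta\qquad\text{for all }R\ge1.$$

The formula for $U$ gives $\mathcal N_{\mathbb R^n\setminus B_R}(U)\le CR^{-a/(p-1)}$. If $\delta>0$, take $\Omega=B_R$ with $R=\delta^{-\theta/(2N)}$. If $\delta=0$, then $u=U$ and we take $\Omega=\mathbb R^n$. This proves Proposition 2. ∎

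## 4. Proof of Theorem 1

For every bubble we have $\|\nabla(u-\mathcal U)\|_p\le3S^{n/p}$. So we may assume $\delta\le\delta_0$, for a small $\delta_0=\delta_0(n,p,K)\le1$.

Take $\mathcal U$ and $\Omega$ from Proposition 2 with $M=\frac32S^n$, and write $u=\mathcal U+r$. By (2), the summand $r$ has norm $O(\delta^\theta)$ on $\Omega$, and the summand $\mathcal U$ has norm $O(\delta^\theta)$ off $\Omega$. All norms involved are bounded by $C$. Integrating over the two sets separately gives
$$\int|\nabla r|^p=\int|\nabla u|^p-S^n+O(\delta^\theta),\qquad\int|r|^{p^*}=\int u^{p^*}-S^n+O(\delta^\theta). \tag{10}$$

Let $Y=\int|\nabla r|^p$. The first equality gives $Y\le\frac12S^n+C\delta^\theta\le\frac34S^n$ if $\delta_0$ is small. By (10), (3) and Sobolev's inequality,
$$Y\le\int|r|^{p^*}+C\delta^\theta\le\Big(\frac Y{S^n}\Big)^{1/a}Y+C\delta^\theta\le\Big(\frac34\Big)^{1/a}Y+C\delta^\theta .$$
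Hence $Y\le C\delta^\theta$. This is Theorem 1 with $\vartheta=\theta/p$. ∎

## 5. A by-product: any number of bubbles

For $u\in\mathcal D^{1,p}$, let $\Gamma(u)$ be the norm of $\Delta_pu+u_+^{p^*-1}$ in the dual of $\mathcal D^{1,p}$. In this section $C$ and $\theta$ depend only on $n,p,M$.

**Theorem 3.** *Let $u\in\mathcal D^{1,p}$ with $\int|\nabla u|^p\le M$. Then there are an integer $k\ge0$ and bubbles $\mathcal U_1,\dots,\mathcal U_k$ such that*
$$\Big\|\nabla\Big(u-\sum_{i=1}^k\mathcal U_i\Big)\Big\|_p+\Big|\int|\nabla u|^p-kS^n\Big|\le C\,\Gamma(u)^\theta .$$

We first replace $u$ by a solution of an equation with bounded $\kappa$.

**Lemma 4.** *There is $L=L(n,p,M)\ge4$ such that, for $u$ as in Theorem 3, some nonnegative $w\in\mathcal D^{1,p}$ satisfies*
$$-\Delta_pw=\min\{u_+,Lw\}^{p^*-1},\qquad\|\nabla(u-w)\|_p^{\max\{2,p\}}\le C\,\Gamma(u).$$

*Proof.* Write $\Gamma=\Gamma(u)$. The constants in this proof do not depend on $L\ge4$. Put
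$$F(x,t)=\int_0^t\min\{u_+(x),Ls_+\}^{p^*-1}\,ds,\qquad J(w)=\int\tfrac1p|\nabla w|^p-F(x,w).$$
We have $|F(x,t)-F(x,t')|\le u_+^{p^*-1}|t-t'|$. So $J$ is coercive on $\mathcal D^{1,p}$ and, by Rellich's theorem, sequentially weakly lower semicontinuous. Let $w$ be a minimizer. Testing its Euler–Lagrange equation with $w_-$ and with $w$ gives $w\ge0$ and $\|\nabla w\|_p\le C$. In particular $w$ solves the stated equation.

Recall the standard convexity inequality
$$b(\zeta,\xi):=\tfrac1p|\zeta|^p-\tfrac1p|\xi|^p-A(\xi)\cdot(\zeta-\xi)\ge C^{-1}(|\xi|+|\zeta|)^{p-2}|\zeta-\xi|^2 .$$
Let $\mathcal B=\int b(\nabla w,\nabla u)$. Then $\|\nabla(u-w)\|_p^{\max\{2,p\}}\le C\mathcal B$, using Hölder's inequality when $p<2$. It remains to show that $\mathcal B\le C\Gamma$.

The function $F(x,w)-F(x,u)-u_+^{p^*-1}(w-u)$ vanishes where $Lw\ge u$, and is at most $u^{p^*}/L$ elsewhere. Put $\varphi=(u-2w)_+$. Then $\|\nabla\varphi\|_p\le C$, and $u\le2\varphi$ on $\{Lw<u\}$. From $J(w)\le J(u)$ and Sobolev's inequality we get
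$$\mathcal B\le C\Gamma+\frac1L\int_{\{Lw<u\}}u^{p^*}\le C\Gamma+\frac CL\int|\nabla\varphi|^p. \tag{11}$$

Next, for all $\xi,\zeta\in\mathbb R^n$,
$$|\xi-2\zeta|^p+2A(\xi)\cdot(\xi-2\zeta)\le C\,b(\zeta,\xi).$$
Indeed, both sides are continuous and $p$-homogeneous. On the unit sphere of $\mathbb R^{2n}$, $b$ vanishes only where $\zeta=\xi$, and there the left side equals $-|\xi|^p<0$.

Integrate this over $\{\varphi>0\}$ with $\xi=\nabla u$ and $\zeta=\nabla w$. Since $\varphi\ge0$, we have $\int A(\nabla u)\cdot\nabla\varphi\ge-C\Gamma$. Therefore $\int|\nabla\varphi|^p\le C(\mathcal B+\Gamma)$. For $L$ large, (11) now gives $\mathcal B\le C\Gamma$. ∎

*Proof of Theorem 3.* As in [St], we remove one bubble at a time. It suffices to treat $M=mS^n/2$, by induction on the integer $m$. The case $m=0$ is trivial. Let $m\ge1$. We may assume that $\Gamma=\Gamma(u)$ is below a small constant, since otherwise $k=0$ works.

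We use the following elementary fact, with constants independent of the domain.

> **(H)** The maps $f\mapsto A(f)$ from $L^p$ to $L^{p'}$, and $f\mapsto f_+^{p^*-1}$ from $L^{p^*}$ to $L^{(p^*)'}$, are Hölder continuous on bounded sets.

Take $w$ from Lemma 4. If $w\equiv0$, then $k=0$ works. Otherwise $w>0$ by (R1), and $w$ solves (1) with $\kappa=\min\{u_+/w,L\}^{p^*-1}$ and $K=L^{p^*-1}$. By (H),
$$\int|\kappa-1|\,w^{p^*}\le\int\big|u_+^{p^*-1}-w^{p^*-1}\big|\,w\le C\Gamma^\theta .$$
Apply Proposition 2 to $w$, obtaining a bubble $\mathcal U_1$ and a set $\Omega$. Put $r=u-\mathcal U_1$. Since $\|\nabla(u-w)\|_p\le C\Gamma^\theta$, we have
$$\mathcal N_\Omega(r)+\mathcal N_{\mathbb R^n\setminus\Omega}(\mathcal U_1)\le C\Gamma^\theta .$$
As in (10), and because $\Gamma$ is below a small constant,
$$\int|\nabla r|^p=\int|\nabla u|^p-S^n+O(\Gamma^\theta)\le\frac{m-1}2S^n. \tag{12}$$
Applying (H) on $\Omega$ and on its complement separately gives
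$$\|A(\nabla u)-A(\nabla\mathcal U_1)-A(\nabla r)\|_{p'}+\big\|u_+^{p^*-1}-\mathcal U_1^{p^*-1}-r_+^{p^*-1}\big\|_{(p^*)'}\le C\Gamma^\theta .$$
Since $\mathcal U_1$ is an exact solution, it follows that $\Gamma(r)\le C\Gamma^\theta$. The induction hypothesis for $r$, together with (12), completes the proof. ∎
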